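\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}

\title{A Short Proof of the Optimality of the Interleaving Distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper concerns Lesnick's optimality theorem: over a prime field, the
interleaving distance is the largest stable pseudometric on multidimensional
persistence modules. We give a short, self-contained proof, valid for any
number of parameters, in every positive homological degree, and with no
finiteness assumptions. Earlier proofs convert an interleaving into a matched
pair of presentations and then realize these by attaching cells. We instead
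write down one explicit complex, whose simplices are labelled by the elements
of the two modules, and compute its homology directly.
\end{abstract}

\section{Introduction}

\subsection{Context and Motivation}

To compare data sets by their persistent homology, one has to choose a distance
on persistence modules. The distance should be {\bf stable}, so that nearby
functions have nearby sublevelset homology. Subject to this, it should be as
large as possible. The central theorem on persistence modules in Lesnick's
thesis \cite{thesis} says that the {\bf interleaving distance} $d_I$ solves this
extremal problem. The result is called optimality in \cite{thesis} and
universality in the journal version \cite{focm}. Our aim is to simplify its
proof.

\subsection{Overview of Results}

Throughout, $k$ is $\Q$ or $\Z/p\Z$ with $p$ prime, and $n\geq 1$. The remaining
terms are defined in Section~\ref{sec:prelim}.

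\begin{thm}[Lesnick]\label{thm:main}
Let $i\geq 1$. Then $d_I$ is $i$-stable, and every $i$-stable pseudometric $d$
satisfies $d(M,N)\leq d_I(M,N)$ for all $\R^n$-modules $M$ and $N$ over $k$.
\end{thm}

\begin{cor}\label{cor:main}
Among the pseudometrics that are $i$-stable for every $i\geq 0$, the
interleaving distance is the largest.
\end{cor}

These are Theorem 2.10.1 and Corollary 2.10.2 of \cite{thesis}. We also recover
the stronger lifting statement behind them, \cite[Proposition 2.10.4]{thesis},
including the continuity of the functions it provides.

The idea is to regard an interleaving as a single module $V$ over a preordered
set $P$. We take the increasing sequences in $P$ as simplices, label the
$i$-simplices in all possible ways by elements of $V$, and fill in an
$(i+1)$-simplex whenever the alternating sum of the labels on its faces is zero.
Reading off labels then identifies the $i^{\mathrm{th}}$ homology with $V$.

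\subsection{A Note on Prior Work}

The proof in \cite{thesis} has two main stages. The first
\cite[Section 2.6]{thesis} rewrites the interleaved modules as quotients of
direct sums and lifts the interleaving to free covers, obtaining presentations
that differ only in their grades. The second \cite[Section 2.10]{thesis} turns
the relations into integer vectors, realizes these by attaching maps chosen in a
homotopy group, and applies the cellular boundary formula. A further
construction handles grades that are unbounded below. The proof in \cite{focm}
also passes through presentations. For finitely presented modules, Bjerkevik and
Lesnick \cite{bl} give a more intuitive proof of the first stage. Our argument
has no counterpart of the first stage, chooses no generators or attaching maps,
and treats all prime fields, positive degrees and modules at once.

Several of our ingredients are borrowed. The reduction to a lifting problem is
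Lesnick's. The description of an interleaving as one diagram is standard; see
\cite{cdgo} and the ``spacetime'' order of \cite{bdn}. Blumberg and Lesnick
\cite{hi} lift interleavings of \emph{spaces} to pairs of functions by
cofibrantly replacing such a diagram, and our passage from one filtration to two
functions follows theirs in spirit. Labelling simplices by cocycles is the
classical model of an Eilenberg--MacLane space \cite{em}. For $i=1$, our complex
consists of the simplices of dimension at most two in the nerve of a
Grothendieck construction \cite{thomason}. What we add is the use of this
explicit complex for the optimality theorem, with an elementary computation that
requires none of the accompanying homotopy theory. No result of these papers is
used in the proof.

\section{Preliminaries}\label{sec:prelim}

\subsection{Persistence Modules and Interleavings}

For a preordered set $P$, a {\bf $P$-module} $V$ is a functor from $P$ to
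$k$-vector spaces of arbitrary dimension. We denote its spaces by $V_p$ and its
{\bf transition maps} by $\varphi_V(p,q):V_p\to V_q$. We order $\R^n$
coordinatewise, so that $\R^n$-modules are the $B_n$-persistence modules of
\cite{thesis}. For $a\in\R^n$ and $\epsilon\in\R$, we write $a+\epsilon$ for
$a+(\epsilon,\dots,\epsilon)$.

Let $\epsilon\geq 0$. An {\bf $\epsilon$-interleaving} \cite{prox,thesis} of
$\R^n$-modules $M$ and $N$ consists of linear maps $f_a:M_a\to N_{a+\epsilon}$
and $g_a:N_a\to M_{a+\epsilon}$, for $a\in\R^n$, which commute with the
transition maps and satisfy
\begin{equation}\label{eq:int}
g_{a+\epsilon}\circ f_a=\varphi_M(a,a+2\epsilon),\qquad
f_{a+\epsilon}\circ g_a=\varphi_N(a,a+2\epsilon).
\end{equation}
The distance $d_I(M,N)\in[0,\infty]$ is the infimum of the $\epsilon$ for which
an $\epsilon$-interleaving exists. It satisfies the triangle inequality because
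an $\epsilon$-interleaving and an $\epsilon'$-interleaving compose to an
$(\epsilon+\epsilon')$-interleaving.

\subsection{Stable Pseudometrics}

Let $H_i$ denote singular homology with coefficients in $k$. A function
$\gamma:X\to\R^n$ on a topological space determines an $\R^n$-module
$H_i(\gamma)$, with
\[H_i(\gamma)_a=H_i(\{y\in X\mid \gamma(y)\leq a\})\]
and transition maps induced by inclusion. As in \cite{thesis}, $\gamma$ is not
required to be continuous. A pseudometric $d$ on isomorphism classes of
$\R^n$-modules, with values in $[0,\infty]$, is {\bf $i$-stable} if
\[d(H_i(\gamma),H_i(\gamma'))\leq\|\gamma-\gamma'\|_\infty
:=\sup_{y\in X}\|\gamma(y)-\gamma'(y)\|_\infty\]
for all spaces $X$ and functions $\gamma,\gamma':X\to\R^n$. In \cite{thesis}
this property is called $\mathcal R_{1,i}$-stability.

\subsection{$\Delta$-complexes}

A $\Delta$-complex is specified by a set of $m$-simplices for each $m\geq 0$,
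together with face maps $\partial_0,\dots,\partial_m$ satisfying
$\partial_j\partial_l=\partial_{l-1}\partial_j$ for $j<l$. Gluing standard
simplices along these maps produces a CW-complex, in which each point lies in
exactly one open simplex. A simplex may have repeated vertices, and distinct
simplices may have the same faces.

The one outside theorem we use is that the simplicial homology of a
$\Delta$-complex, computed with $\partial=\sum_j(-1)^j\partial_j$, is naturally
isomorphic to its singular homology \cite[Theorem 2.27]{hatcher}. It is stated
there over $\Z$, and holds over $k$ because both integral chain complexes are
free.

\section{Optimality of the Interleaving Distance}

\subsection{Optimality and Geometric Lifts}

\begin{prop}[Geometric lifts]\label{prop:lift}
Let $i\geq 1$ and let $M$ and $N$ be $\epsilon$-interleaved $\R^n$-modules.
There are a CW-complex $X$ and functions $\gamma_0,\gamma_1:X\to\R^n$ such that
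\[H_i(\gamma_0)\cong M,\qquad H_i(\gamma_1)\cong N,\qquad
\|\gamma_0-\gamma_1\|_\infty=\epsilon.\]
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:main}]
If $\|\gamma-\gamma'\|_\infty=\epsilon<\infty$, then the $a$-sublevelset of
either function lies in the $(a+\epsilon)$-sublevelset of the other. These
inclusions induce an $\epsilon$-interleaving on homology, so $d_I$ is stable in
every degree. If $d$ is $i$-stable for some $i\geq 1$, then
Proposition~\ref{prop:lift} gives $d(M,N)\leq\epsilon$ whenever $M$ and $N$ are
$\epsilon$-interleaved. Hence $d\leq d_I$.
\end{proof}

We prove Proposition~\ref{prop:lift} in the next three subsections.

\subsection{Proof of the Proposition, Part 1: Constructing the Complex}

Fix an $\epsilon$-interleaving $(f,g)$ of $M$ and $N$. Preorder
$P=\R^n\times\{0,1\}$ by
\[(a,r)\leq(b,s)\iff a+\epsilon|r-s|\leq b.\]
Put $V_{(a,0)}=M_a$ and $V_{(a,1)}=N_a$. Within each copy of $\R^n$, use the
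transition maps of $M$ or $N$. To $(a,0)\leq(b,1)$ assign
$\varphi_N(a+\epsilon,b)\circ f_a$, and to $(a,1)\leq(b,0)$ assign
$\varphi_M(a+\epsilon,b)\circ g_a$. These maps respect composition: $f$ and $g$
commute with transition maps, and if both occur in a composite,
\eqref{eq:int} replaces them by a transition map. Thus $V$ is a $P$-module. For
$x\in V_p$ and $p\leq q$, we also write $x$ for the image of $x$ in $V_q$.

An {\bf $m$-string} is a sequence $\sigma=(p_0\leq\dots\leq p_m)$ in $P$, with
repetitions allowed. Its {\bf top} is $p_m$, and we put $V_\sigma=V_{p_m}$. Let
$\partial_j\sigma$ be the string obtained by deleting the entry in position $j$.
Define a $\Delta$-complex $X$ of dimension $i+1$ as follows.
\begin{enumerate}
\item For $m<i$, the $m$-simplices are the $m$-strings.
\item The $i$-simplices are the pairs $(\sigma,x)$, where $\sigma$ is an
$i$-string and $x\in V_\sigma$. We call $x$ the {\bf label}. The
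$j^{\mathrm{th}}$ face of $(\sigma,x)$ is $\partial_j\sigma$.
\item The $(i+1)$-simplices are the tuples $(\tau;x_0,\dots,x_{i+1})$, where
$\tau$ is an $(i+1)$-string, $x_j\in V_{\partial_j\tau}$, and
\begin{equation}\label{eq:cocycle}
\sum_{j=0}^{i+1}(-1)^jx_j=0\quad\text{in }V_\tau.
\end{equation}
The $j^{\mathrm{th}}$ face of this simplex is $(\partial_j\tau,x_j)$.
\end{enumerate}
The face identities hold because they hold for strings, and a face of a face
carries no label. For $t\in P$, let $X_t$ be the subcomplex of simplices whose
string has top at most $t$.

\begin{lem}\label{lem:key}
There are isomorphisms $\lambda_t:H_i(X_t)\to V_t$, natural in $t\in P$.
\end{lem}

\subsection{Proof of the Proposition, Part 2: Defining the Functions}

For $r\in\{0,1\}$, define $h_r:P\to\R^n$ by $h_r(a,s)=a+\epsilon|r-s|$. Then
$h_0(p)-h_1(p)=\pm(\epsilon,\dots,\epsilon)$ for all $p\in P$, and
\begin{equation}\label{eq:height}
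h_r(p)\leq b\iff p\leq(b,r).
\end{equation}
On each open simplex of $X$, let $\gamma_r$ take the constant value $h_r(p)$,
where $p$ is the top of its string. Then
$\|\gamma_0-\gamma_1\|_\infty=\epsilon$. By \eqref{eq:height}, the
$b$-sublevelset of $\gamma_r$ is exactly $X_{(b,r)}$. So Lemma~\ref{lem:key}
gives $H_i(\gamma_0)\cong M$ and $H_i(\gamma_1)\cong N$. It remains to prove the
lemma.

\subsection{Proof of the Proposition, Part 3: Computing the Homology}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
Send each $i$-simplex $(\sigma,x)$ of $X_t$ to $x\in V_t$, and extend linearly
to simplicial chains. By \eqref{eq:cocycle}, boundaries go to zero. We obtain a
linear map $\lambda_t:H_i(X_t)\to V_t$, which is natural in $t$ because $V$ is a
functor.

The simplices $(\sigma,x)$ and $(\sigma,0)$ of $X_t$ have the same faces, so
their difference is a cycle. Let $[\sigma,x]\in H_i(X_t)$ be its class. Note that
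$[\sigma,0]=0$ and $\lambda_t[\sigma,x]=x$. For any $(i+1)$-simplex
$(\tau;x_0,\dots,x_{i+1})$ of $X_t$, subtracting the boundary of
$(\tau;0,\dots,0)$ from its boundary gives
\begin{equation}\label{eq:rel}
\sum_{j=0}^{i+1}(-1)^j[\partial_j\tau,x_j]=0.
\end{equation}
Define $\mu:V_t\to H_i(X_t)$ by $\mu(x)=[(t,\dots,t),x]$. Then
$\lambda_t\circ\mu$ is the identity, so it suffices to show that $\mu$ is
surjective. We do this in three steps.

\medskip\noindent\emph{Step 1: The classes $[\sigma,x]$ span $H_i(X_t)$.}
Modulo the cycles $(\sigma,x)-(\sigma,0)$, any $i$-cycle is equal to a cycle $z$
all of whose labels are zero. Identify the simplices having no nonzero label
with their strings, and write $z\cdot t$ for the chain obtained by appending $t$
to each string of $z$. This is a chain in $X_t$, and
\[\partial(z\cdot t)=(\partial z)\cdot t+(-1)^{i+1}z=(-1)^{i+1}z.\]
Thus $z$ is a boundary.

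\medskip\noindent\emph{Step 2: $[\sigma,x]=\mu(x)$.}
We raise the entries of $\sigma=(p_0,\dots,p_i)$ to $t$, one at a time. For
$0\leq j\leq i+1$, let $\sigma_j$ be the $i$-string
$(p_0,\dots,p_{j-1},t,\dots,t)$, so that $\sigma_{i+1}=\sigma$ and
$\sigma_0=(t,\dots,t)$. For $0\leq j\leq i$, the $(i+1)$-string
$\tau=(p_0,\dots,p_j,t,\dots,t)$ has $\partial_j\tau=\sigma_j$ and
$\partial_{j+1}\tau=\sigma_{j+1}$. Label these two faces by $x$ and all other
faces by $0$. The two signs are opposite, so \eqref{eq:cocycle} holds, and
\eqref{eq:rel} reads $[\sigma_j,x]=[\sigma_{j+1},x]$. Hence
$[\sigma,x]=[\sigma_0,x]=\mu(x)$.

\medskip\noindent\emph{Step 3: $\mu$ is linear.}
Since $i\geq 1$, the $(i+1)$-string $(t,\dots,t)$ has at least three faces. For
$x,y\in V_t$, label them $x,\ x+y,\ y,\ 0,\dots,0$. Then \eqref{eq:cocycle}
holds, and \eqref{eq:rel} reads $\mu(x)-\mu(x+y)+\mu(y)=0$. An additive map
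between vector spaces over $\Q$ or $\Z/p\Z$ is linear.

\medskip
By Step 3 the image of $\mu$ is a subspace, and by Steps 1 and 2 it contains a
spanning set. So $\mu$ is surjective.
\end{proof}

This completes the proofs of Proposition~\ref{prop:lift},
Theorem~\ref{thm:main} and Corollary~\ref{cor:main}.

\section{Continuous Lifts}

The optimality theorem does not need continuous functions, but
\cite[Proposition 2.10.4]{thesis} supplies them. The same complex does so too.

\begin{prop}\label{prop:cont}
The functions in Proposition~\ref{prop:lift} can be taken to be continuous.
Consequently, $d\leq d_I$ even if the $i$-stability inequality for $d$ is
assumed only for continuous functions on CW-complexes.
\end{prop}

\begin{proof}
On a simplex of $X$ with string $(p_0,\dots,p_m)$ and barycentric coordinates
$(u_0,\dots,u_m)$, put $\tilde\gamma_r=\sum_j u_jh_r(p_j)$. These formulas agree
on faces, so they define continuous functions on $X$. We have
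$\|\tilde\gamma_0-\tilde\gamma_1\|_\infty=\epsilon$, since the difference has
norm $\epsilon$ at each vertex and is affine on each simplex.

Fix $t=(b,r)$, and let $Y$ be the $b$-sublevelset of $\tilde\gamma_r$. By
\eqref{eq:height}, $X_t\subset Y$. We claim that $X_t$ is a deformation retract
of $Y$. First, $h_r$ is order-preserving: if $p\leq q$, then
$p\leq q\leq(h_r(q),r)$, and so $h_r(p)\leq h_r(q)$. Now let $y\in Y$ have
coordinates $(u_0,\dots,u_m)$, and let $j$ be the first index with $u_j>0$. Then
$h_r(p_j)\leq\tilde\gamma_r(y)\leq b$, so $p_j\leq t$. We may therefore define
$\rho(y)\in X_t$ by setting to zero each $u_l$ with $p_l\not\leq t$ and rescaling
the remaining coordinates to have sum one.

The inequality $\tilde\gamma_r\leq b$ cuts out a convex subset of each standard
simplex, so the straight-line homotopy from $y$ to $\rho(y)$ stays in $Y$. It is
continuous on each of these convex sets, is compatible with faces, and fixes
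$X_t$. Since $Y$ is closed in $X$, it is a quotient of the disjoint union of
these convex sets. A quotient map remains one after taking the product with
$[0,1]$, so the homotopy is continuous on $Y\times[0,1]$. This proves the claim.

The inclusions $X_{(b,r)}\subset Y$ commute with the inclusions obtained by
increasing $b$. They thus induce an isomorphism
$H_i(\gamma_r)\cong H_i(\tilde\gamma_r)$. The last assertion follows as in the
proof of Theorem~\ref{thm:main}.
\end{proof}

\section{Discussion}

The hypothesis on $k$ entered only in Step 3, through the fact that additive
maps of $k$-modules are linear. This is also true of $\Z$, of $\Z/m\Z$, and of
every subring of $\Q$. The same proof therefore gives Theorem~\ref{thm:main} and
Proposition~\ref{prop:cont} with coefficients in any of these rings.

The price of making no choices is that $X$ is infinite, even when $M$ and $N$
are finitely presented. When a finite complex is wanted, as in \cite{bl},
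presentations remain the natural tool.

Lesnick asked whether Theorem~\ref{thm:main} extends to arbitrary fields and to
$i=0$ \cite{thesis}. Our argument does not settle either question, since Step 3
uses both hypotheses. The question for non-prime fields is listed as open in the
recent survey \cite{bbs}.

\begin{thebibliography}{99}

\bibitem{bbs}
U.~Bauer, T.~Br\"ustle, and L.~Scoccola.
An algebraic introduction to persistence.
arXiv:2604.07022, 2026.

\bibitem{bl}
H.~B. Bjerkevik and M.~Lesnick.
$\ell^p$-distances on multiparameter persistence modules.
arXiv:2106.13589, 2021.

\bibitem{hi}
A.~J. Blumberg and M.~Lesnick.
Universality of the homotopy interleaving distance.
\emph{Trans. Amer. Math. Soc.}, 376:8269--8307, 2023.

\bibitem{bdn}
P.~Bubenik, V.~de~Silva, and V.~Nanda.
Higher interpolation and extension for persistence modules.
\emph{SIAM J. Appl. Algebra Geom.}, 1:272--284, 2017.

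\bibitem{prox}
F.~Chazal, D.~Cohen-Steiner, M.~Glisse, L.~J. Guibas, and S.~Y. Oudot.
Proximity of persistence modules and their diagrams.
In \emph{Proc. 25th Annual Symposium on Computational Geometry}, pages
237--246, 2009.

\bibitem{cdgo}
F.~Chazal, V.~de~Silva, M.~Glisse, and S.~Oudot.
\emph{The Structure and Stability of Persistence Modules}.
Springer, 2016.

\bibitem{em}
S.~Eilenberg and S.~MacLane.
Relations between homology and homotopy groups of spaces.
\emph{Ann. of Math.}, 46:480--509, 1945.

\bibitem{hatcher}
A.~Hatcher.
\emph{Algebraic Topology}.
Cambridge University Press, 2002.

\bibitem{thesis}
M.~Lesnick.
\emph{Multidimensional Interleavings and Applications to Topological Inference}.
Ph.D. thesis, Stanford University, 2012. arXiv:1206.1365.

\bibitem{focm}
M.~Lesnick.
The theory of the interleaving distance on multidimensional persistence modules.
\emph{Found. Comput. Math.}, 15:613--650, 2015.

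\bibitem{thomason}
R.~W. Thomason.
Homotopy colimits in the category of small categories.
\emph{Math. Proc. Cambridge Philos. Soc.}, 85:91--109, 1979.

\end{thebibliography}

\end{document}
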